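\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\wt}{\widetilde}
\newcommand{\tG}{\wt G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\U}{\mathcal U}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\half}{\tfrac12}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{The Unitary Shimura Correspondence for Groups with Two Root Lengths}
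\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

The Shimura correspondence matches pseudospherical representations of the
nonlinear double cover of a split real group with spherical representations
of a linear group, and it is expected to preserve unitarity. We prove that the
lift of every unitary spherical parameter is unitary in types $B_n$ and $F_4$.
In particular we determine the pseudospherical complementary series of
$\wt{Spin}(n+1,n)$ for all $n$: they are in bijection with the spherical
complementary series of $Sp(2n,\R)$. The unipotent representations on which
these series are built are realized as residues of Eisenstein series.

\section{Introduction}

Suppose $\tG$ is a nonlinear double cover of a real reductive group $G$. One
would like to describe the genuine representations of $\tG$, and above all the
unitary ones, in terms of a linear group. For $GL(n,\R)$ this is done by
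Kazhdan--Patterson lifting, which preserves unitarity up to sign \cite{AHu}.
Adams and Herb \cite{AH} define a lifting of characters for all simply laced
groups, and leave the case of two root lengths for later work. How far such
liftings preserve unitarity is still a question; see \cite{TWZ} for recent
results on complex groups.

For split groups the question was made precise by Adams, Barbasch, Paul, Trapa
and Vogan \cite{ABPTV}. Assume $G$ is split, simple and simply connected, and
not of type $G_2$. Let $\fa$ be a split Cartan subalgebra. For a root $\alpha$
put $n_\alpha=2$ if $\alpha$ is long and $n_\alpha=1$ otherwise, and let
\begin{equation}\label{e:Phi}
\Phi=\{n_\alpha\alpha^\vee\}.
\end{equation}
This is a root system of the same type as $G$, consisting of linear functions
on $\fa^*$. Let $G^\ell$ be a split linear group whose coroots are $\Phi$. An
element $\nu\in\fa^*$ defines an irreducible \emph{pseudospherical}
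representation $J(\nu)$ of $\tG$, and also an irreducible spherical
representation of $G^\ell$ over any local field. In the simply laced case this
matching of parameters is the one given by the lifting of principal series in
\cite[Section 11]{AH}. Let $\U(\Phi)\subset\fa^*$ be the set of $\nu$ for which
the spherical representation of $G^\ell(\Q_p)$ is unitary. It is independent
of $p$ and is known explicitly \cite{BM,Ba,Ci}.

\begin{example}
Let $G=SL(2,\R)$ and $z=2\langle\nu,\alpha^\vee\rangle$. Then $J(\nu)$ is
unitary exactly when $|z|\le1$, and this interval is $\U(\Phi)$. Its endpoint
is an even oscillator representation on one side and the trivial
representation on the other.
\end{example}

For classical groups it is proved in \cite{ABPTV} that if $J(\nu)$ is unitary
then $\nu\in\U(\Phi)$. The opposite implication asks for the construction of
unitary representations. It is proved there for $Mp(2n,\R)$, where
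$G^\ell=SO(n+1,n)$ and the theta correspondence is available. There is no such
tool for the other groups with two root lengths. Our main result treats all of
them. (As in \cite{AH}, we count $G_2$ as having one root length.)

\begin{theorem}[Theorems \ref{t:B} and \ref{t:F}]\label{t:main}
Suppose $G$ is of type $B_n$ or $F_4$. If $\nu\in\U(\Phi)$ then $J(\nu)$ is
unitary.
\end{theorem}

By \cite{Ba} the real and $p$-adic symplectic groups have the same unitary
spherical parameters. So we obtain a complete classification in type $B_n$.

\begin{corollary}\label{c:main}
Let $\nu\in\R^n$. The pseudospherical representation of $\wt{Spin}(n+1,n)$
with infinitesimal character $\nu$ is unitary if and only if the spherical
representation of $Sp(2n,\R)$ with infinitesimal character $2\nu$ is unitary.
\end{corollary}

The explicit list is in Section \ref{s:B}. We do not prove the converse of
Theorem \ref{t:main} in type $F_4$.

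\begin{example}\label{ex:333}
Let $\tG=\wt{Spin}(5,4)$ and $2\nu=(t+1,t,t-1,1)$. According to the Corollary
$J(\nu)$ is unitary for $0\le t\le1$. This family is induced from a unitary
representation of a Levi factor of type $GL(3)\times Spin(2,1)$. To see that it
is a complementary series two things must be checked. The normalized
intertwining operator must be the identity at $t=0$, and it must stay
invertible at $t=\half$, where further roots become integral. Neither can be
read off from its factorization into rank one operators, some of which have
zeros or poles at these points. The first property really depends on the
inducing representation: it fails for the family $(t+1,t,t-1)$ of
$\wt{Spin}(4,3)$.
\end{example}

The example shows what is needed in general. Over a $p$-adic field both points
are settled by the Kazhdan--Lusztig classification. Over $\R$ a rank one
operator has a pole at every negative odd integer, not only at $-1$, and one has
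to show that the additional poles cancel. We deduce the cancellation from one
calculation in $SL(3)$ (Lemma \ref{l:A2}), using manipulations with segments
of the kind familiar from the $p$-adic theory.

The rest of the argument is global. The inducing representations are attached
to distinguished nilpotent orbits, and we prove they are unitary by finding
them in the residual spectrum (Theorem \ref{t:residual}). For linear groups
this method is that of M\oe glin \cite{Mo} and Miller \cite{Mi}, and the idea
of reading the residues as characteristic classes is due to Kazhdan and
Okounkov \cite{KO}. The principal orbit gives the theta representations, which
are known; see \cite{BFG,LS}. We then use an Eisenstein series in two variables
to compute the intertwining operator at $t=0$ (Proposition \ref{p:r}). For
linear classical groups the corresponding step is an irreducibility theorem of
Barbasch \cite{Ba}. The plan of deforming to a unitarily induced
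representation is also that of \cite{Ba,Ci}.

The paper is arranged as follows. Sections \ref{s:notation} and
\ref{s:operators} contain notation and the rank one and rank two
calculations. The deformation argument is in Section \ref{s:cs}, and the
cancellation of poles is in Section \ref{s:segments}. Sections
\ref{s:eisenstein} and \ref{s:r} contain the global results. The main theorem is
proved in Sections \ref{s:B} and \ref{s:F}.

\section{Some Notation}\label{s:notation}

Let $G$ be as in \eqref{e:Phi}. We allow type $A$, with all roots long, since
it occurs in Levi factors. Let $\tG=KAN$ be an Iwasawa decomposition,
$M$ the centralizer of $A$ in $K$, and $W$ the Weyl group, with long element
$w_0$. For a root $\alpha$ of $G$ let $Z_\alpha\in\mathfrak k(\C)$ be the image
of $\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$ under the root
homomorphism. Then $\exp(\pi iZ_\alpha/2)$ represents the reflection
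$s_\alpha$, and $m_\alpha=\exp(\pi iZ_\alpha)\in M$.

An irreducible representation $\mu$ of $K$ is \emph{pseudospherical} if
$Z_\alpha$ has eigenvalues in $\{\pm\half\}$ for $\alpha$ long, and acts by $0$
for $\alpha$ short. Such representations exist, they are genuine, and their
restrictions to $M$ are irreducible \cite{ABPTV}. We fix one. In type $B_n$ we
have $K=Spin(n+1)\times Spin(n)$, and $\mu$ is a spin representation of the
second factor.

We use $\beta,\gamma$ for elements of $\Phi$, and unless the letter $\alpha$ is
used \emph{root} means an element of $\Phi$. The \emph{value} of $\beta$ at
$\nu$ is $\beta(\nu)$. Let $\fg^\vee$ be the complex semisimple Lie algebra with
Cartan subalgebra $\fa^*(\C)$ and roots $\Phi$. A Levi subgroup $L\supset MA$
of $\tG$ determines $\Phi_L\subset\Phi$, $W_L\subset W$ and
$\fl^\vee\subset\fg^\vee$. We say $\lambda\in\fa^*$ is \emph{distinguished} for
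$L$ if $2\lambda$ is the neutral element of an $\mathfrak{sl}_2$-triple in
$\fl^\vee$ which lies in no proper Levi subalgebra of $\fl^\vee$. In this case
$\beta(\lambda)\in\Z$ for all $\beta\in\Phi_L$.

All of our constructions apply to $L$, with the $K\cap L$-type $\mu$. On a
simple factor of $L$ this restricts to a sum of pseudospherical types, or to a
trivial representation if the factor has only short roots. The simple factors
and $A$ generate a subgroup of finite index in $L$. So questions about unitarity
or intertwining operators for $L$ reduce to its simple factors.

\section{Intertwining Operators}\label{s:operators}

For $\nu\in\fa^*(\C)$ let $I(\nu)$ be the space of $K$-finite functions
$f:\tG\to V_\mu$ satisfying $f(mang)=a^{\nu+\rho}\mu(m)f(g)$. By restriction to
$K$ we regard these as a single space. Statements about holomorphy are made one
$K$-type at a time. The $K$-type $\mu$ occurs once, and consists of the functions
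$f_v(k)=\mu(k)v$. Let $J(\nu)$ be the irreducible subquotient containing it, and
define $J_L(\nu)$ similarly. We call a module \emph{cyclic} if it is generated by
the $K$-type $\mu$.

For $w\in W$ with representative $\dot w\in K$, the integral
$\mu(\dot w)\int f(\dot w\inv ng)\,dn$ defines a meromorphic operator from
$I(\nu)$ to $I(w\nu)$. Let $A(w,\nu)$ be its multiple which fixes each $f_v$.
Then
\begin{equation}\label{e:cocycle}
A(ww',\nu)=A(w,w'\nu)A(w',\nu)\qquad(w,w'\in W).
\end{equation}

Suppose $\alpha$ is simple, $s=s_\alpha$ and $\beta=n_\alpha\alpha^\vee$. Then
$A(s,\nu)$ depends only on $z=\beta(\nu)$, and we write it $A(s;z)$. For a
$K$-type $\tau$ it acts on $\Hom_K(\tau,I(\nu))=\Hom_M(\tau,\mu)$. Let $\tau[k]$
be the $k$-eigenspace of $Z_\alpha$. An element $T\in\Hom_M(\tau,\mu)$ commutes
with $m_\alpha$, so it takes $\tau[k]$ to $\mu[\epsilon]$ with
$\epsilon\equiv k\pmod2$. The usual calculation in $\wt{SL}(2,\R)$ (see
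\cite{ABPTV}) shows that $A(s;z)T=a_k(z)T$ on $\tau[k]$, where
\begin{equation}\label{e:ak}
a_k(z)=\prod_{c}\frac{n_\alpha c-z}{n_\alpha c+z}
\qquad(c=|k|-1,|k|-3,\dots;\ c>0).
\end{equation}
Equivalently, $a_\epsilon=1$ and
\begin{equation}\label{e:recursion}
\frac{a_{k+2}(z)}{a_k(z)}=\frac{k+1-z/n_\alpha}{k+1+z/n_\alpha}.
\end{equation}
Thus $A(s;0)=1$, and the poles of $A(s;z)$ are simple and lie at negative odd
integers. Away from the odd integers it is holomorphic and invertible.

\begin{lemma}\label{l:dominant}
If $\mathrm{Re}\,\nu$ is weakly dominant then $I(\nu)$ is cyclic, and $J(\nu)$ is
the image of $A(w_0,\nu)$.
\end{lemma}

\begin{proof}
For imaginary $\nu$ the commuting algebra of $I(\nu)$ is spanned by the
$A(w,\nu)$ with $w\nu=\nu$, by Harish-Chandra's completeness theorem. The
stabilizer of $\nu$ is generated by reflections, and these act trivially by
\eqref{e:cocycle} and $A(s;0)=1$. So $I(\nu)$ is irreducible. The same holds for
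Levi subgroups. The Langlands classification now shows that in general the image
of $A(w_0,\nu)$ is the only irreducible quotient of $I(\nu)$. It contains $\mu$.
\end{proof}

Here is the basic cancellation of poles.

\begin{lemma}\label{l:A2}
Suppose $s_1,s_2$ are the reflections in simple roots $\alpha_1,\alpha_2$ which
span a system of type $A_2$. Then $A(s_1;z-1)A(s_2;z)A(s_1;1)$ is holomorphic
at every even integer $z$.
\end{lemma}

\begin{proof}
We may assume $z=-2t\le0$. Write $Z_i=Z_{\alpha_i}$, $n=n_{\alpha_i}$ and
$j=2t/n$. The polynomial
\[
p(k)=(k-j+1)(k-j+3)\cdots(k+j-1)
\]
has degree $j$ and parity $(-1)^j$, it satisfies \eqref{e:recursion}, and it
does not vanish at the eigenvalues of $\mu(Z_2)$. Therefore
\begin{equation}\label{e:poly}
A(s_2;-2t)T=p(\mu(Z_2))\inv\,T\,p(\tau(Z_2)).
\end{equation}
Let $T$ be in the image of $A(s_1;1)$, let $T'=A(s_2;-2t)T$, and take
eigenspaces with respect to $Z_1$. By \eqref{e:ak} we must show that $T'$
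vanishes on $\tau[k]$ whenever
\begin{equation}\label{e:polek}
|k|\in j+1+\tfrac1n+2\Z_{\ge0}.
\end{equation}
Now $Z_1,Z_2$ are two of the standard generators of $\mathfrak{so}(3)$, so $Z_2$
changes eigenvalues of $Z_1$ by $\pm1$. If $n=1$ then $T$ is supported on
$\tau[0]$. So $T'$ is supported where $|k|\le j$, and we are done.

Suppose $n=2$, and let $\epsilon(k)=\pm\half$ be congruent to $k$ modulo $2$. By
\eqref{e:ak}, $T$ is supported on those $\tau[k']$ with $\epsilon(k')k'>0$. The
operator $p(\mu(Z_2))$ is a scalar if $j$ is even, and interchanges
$\mu[\pm\half]$ if $j$ is odd. So if $T'$ is non-zero on $\tau[k]$, there is
such a $k'$ with $|k-k'|\le j$ and $\epsilon(k)=(-1)^j\epsilon(k')$. If $|k|>j$
then $k$ and $k'$ have the same sign, so $\epsilon(k)k$ has sign $(-1)^j$. But
\eqref{e:polek} implies that it has sign $(-1)^{j+1}$.
\end{proof}

We will also use the following obvious fact twice.

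\begin{lemma}\label{l:obvious}
Suppose $B(z),C(z)$ are holomorphic at $0$, $C(0)=1$, and $B(z)\inv$ has at most a
simple pole. Then $B(z)\inv C(z)B(0)$ is holomorphic at $0$.
\end{lemma}

\section{Complementary Series}\label{s:cs}

It is convenient to move the chamber rather than the parameter. Let $C_0$ be
the positive Weyl chamber. For $C=w\inv C_0$ and $C'=(w')\inv C_0$ put
\[
I_C(\nu)=I(w\nu),\qquad A_{C'|C}(\nu)=A(w'w\inv,w\nu).
\]
The operator $A_{C'|C}$ is a product of rank one operators, one for each root
which is positive for $C$ and negative for $C'$. We say these roots are
\emph{crossed}.

Fix a Levi subgroup $L$, a positive system $\Phi_L^+$, and a dominant $\lambda$
which is distinguished for $L$. In this section we assume $J_L(\lambda)$ is
unitary; by Corollary \ref{c:unipotent} this always holds. Let
$\fs\subset\fa^*$ be the annihilator of $\Phi_L$. The parabolic subgroups $P$
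with Levi factor $L$ correspond to the chambers cut out on $\fs$ by
$\Phi\setminus\Phi_L$. Each gives two Weyl chambers $C(P)$ and $C^-(P)$, for which
$\Phi_L^+$ is positive and negative respectively. For $\nu\in\fs(\C)$ let
\[
X_P(\nu)=\text{image of }A_{C^-(P)|C(P)}(\lambda+\nu)
\simeq\Ind_P^{\tG}(J_L(\lambda+\nu)).
\]
As a representation of $K$ this does not depend on $\nu$. It has an inner
product, coming from that on $J_L(\lambda)$, which pairs $X_P(\nu)$ invariantly
with $X_P(-\overline\nu)$. By restriction of $A_{C^-(P')|C^-(P)}$ we obtain
meromorphic operators
\[
A_{P'|P}(\nu):X_P(\nu)\to X_{P'}(\nu).
\]

We say $\nu$ is \emph{generic} if no root outside $\Phi_L$ has an integral value
at $\lambda+\nu$. In that case the $A_{P'|P}(\nu)$ are isomorphisms, and
$X_P(\nu)\simeq J(\lambda+\nu)$ by Lemma \ref{l:dominant}.

If $P,P'$ are adjacent along the hyperplane $\ell=0$, then $A_{P'|P}(\nu)$
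depends only on $\ell(\nu)$. It has no pole at $\ell=0$. Indeed for generic
imaginary $\nu$ it intertwines two irreducible unitary representations and fixes
$f_v$, so it is bounded. Hence it can only have poles on hyperplanes
$\ell=c\ne0$ on which some root outside $\Phi_L$ is a constant integer. We
call these the \emph{critical hyperplanes}.

Suppose $w\in W$ preserves $\Phi_L^+$ and $\lambda$. Then
$X_{w\inv P}(\nu)=X_P(w\nu)$, and we put
\[
A_P(w,\nu)=A_{w\inv P|P}(\nu):X_P(\nu)\to X_P(w\nu).
\]
If $w$ acts by $-1$ on $\fs$ and $\nu$ is real, then
\begin{equation}\label{e:form}
\langle f,A_P(w,\nu)f'\rangle
\end{equation}
is an invariant form on $X_P(\nu)$, positive on $\mu$. It is Hermitian for
generic $\nu$ by irreducibility, and hence wherever it is defined.

\begin{proposition}\label{p:deform}
Let $\Omega\subset\fs$ be a connected open set on which all $A_{P'|P}$ are
holomorphic. Suppose $w,r\in W$ preserve $\Phi_L^+$ and $\lambda$, and act on
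$\fs$ by $-1$ and by reflection in a hyperplane $H$, respectively. Let $L'$ be
the Levi subgroup whose roots are those vanishing on the line $H^\perp\subset\fs$.
Suppose there is $\nu_1\in\Omega\cap H$ such that
\begin{enumerate}
\item $\nu_1$ is generic for $L\subset L'$, and $J_{L'}(\lambda+\nu_1)$ is unitary;
\item $A_P(r,\nu_1)=1$ for one, and so every, $P$.
\end{enumerate}
Then $J(\lambda+\nu)$ is unitary for all $\nu\in\Omega$.
\end{proposition}

\begin{proof}
The element $w'=wr\inv$ fixes $H^\perp$, so it lies in $W_{L'}$. Choose $P$ inside
a parabolic subgroup with Levi factor $L'$. By (2),
$A_P(w,\nu_1)=A_P(w',\nu_1)$. So at $\nu_1$ the form \eqref{e:form} is unitarily
induced from the corresponding form for $L'$, which is positive definite by (1).
On $\Omega$ the form is continuous and nondegenerate. It is therefore positive
definite throughout $\Omega$, and $J(\lambda+\nu)$ is a subquotient of $X_P(\nu)$.
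\end{proof}

Note that (2) holds if $X_P(\nu_1)$ is cyclic. Also, by taking $P$ adjacent to
$H$, we may check (2) in the Levi subgroup whose roots are those vanishing on $H$.

\section{Segments}\label{s:segments}

Fix $\nu_0\in\fa^*$ and let $\Psi$ be the set of roots with integral value at
$\nu_0$. Near $\nu_0$, crossing a root outside $\Psi$ is an isomorphism. So
$I_D(\nu)$ and $A_{D'|D}(\nu)$ make sense for chambers $D,D'$ of $\Psi$, and
$I_D(\nu_0)$ is cyclic if $\nu_0$ is dominant for $D$. Two non-orthogonal simple
roots of $D$ are simple for some Weyl chamber contained in $D$, since $G_2$ is
excluded. So rank two calculations apply to $\Psi$.

Let $S$ be a set of simple roots of $D$ with value $1$ at $\nu_0$, and let $w_S$
be the long element of its Weyl group. For $\nu$ near $\nu_0$ in $\nu_0+S^\perp$
let $X(D,S)$ be the image of $A_{w_SD|D}(\nu)$. This is a family of the kind
considered in Section \ref{s:cs}, and its $K$-multiplicities are constant.

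\begin{definition}
Suppose $S$ is simple for both $D$ and $D'$. The passage from $D$ to $D'$ is
regular for $S$ if the restriction of $A_{w_SD'|D}$ to $\nu_0+S^\perp$ is
holomorphic at $\nu_0$.
\end{definition}

Equivalently, the induced map $X(D,S)\to X(D',S)$ is holomorphic. Regular
passages compose, and if the passages in both directions are regular they are
inverse isomorphisms. A passage is regular if no root crossed has a negative odd
value. Suppose $S_1\subset S$. Then $A_{w_SD'|w_{S_1}D'}$ only crosses roots with
positive values, so
\begin{equation}\label{e:drop}
\begin{gathered}
X(D,S)\text{ is a quotient of }X(D,S_1),\text{ and}\\
\text{a passage which is regular for $S_1$ is regular for $S$.}
\end{gathered}
\end{equation}
For the same reason we may ignore a simple factor of $\Psi$ which is contained
in $\Phi_L$ when studying $X_P$: on that factor we take $D$ to be dominant.

\begin{lemma}\label{l:string}
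Suppose $\beta,\gamma_1,\dots,\gamma_l$ are simple roots of $D$ which form, in this
order, a diagram of type $A_{l+1}$. Suppose $S$ consists of the $\gamma_i$ and
possibly some roots orthogonal to this diagram. The passage which crosses the
roots $\beta_i=\beta+\gamma_1+\dots+\gamma_i$ $(0\le i\le l)$ has at most a
simple pole. It is regular unless $\beta_l(\nu_0)$ is negative and odd.
\end{lemma}

\begin{proof}
The values of the $\beta_i$ are consecutive integers. Let $S_1$ be the set of
$\gamma_i$ such that $\beta_{i-1}$ has a negative odd value. These roots are
mutually orthogonal. For $S_1$ the passage factors into steps of two kinds. Those
which cross a pair $\beta_{i-1},\beta_i$ with $\gamma_i\in S_1$ are regular by Lemma
\ref{l:A2}. The others cross a single root, whose value is not negative and odd
unless the root is $\beta_l$. Now use \eqref{e:drop}.
\end{proof}

For a classical factor of $\Psi$ we record $D$ by listing the coordinates of
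$\nu_0$ in the order, and with the signs, which make $D$ the standard chamber. A
\emph{segment} $[k,l]$ stands for entries $k,k-1,\dots,l$, with the simple roots
between them in $S$. In type $B$, where the roots are $\pm x_i\pm x_j$ and
$\pm x_i$, the symbol $\langle k\rangle$ stands for $[k,1]$ at the end of the list,
with the short simple root also in $S$. Let
\[
\Delta_a=[\tfrac{a-1}2,-\tfrac{a-1}2].
\]

\begin{lemma}\label{l:nested}
Suppose $\Delta$ is a segment and $j_1>\dots>j_p$ are entries of $\Delta$.
\begin{enumerate}
\item The passages between $(j_1,\dots,j_p,\Delta)$ and $(\Delta,j_1,\dots,j_p)$
are regular.
\item The module $(j_1,\dots,j_p,\Delta)$ is a quotient of the one with the same
entries in decreasing order, and no segments.
\end{enumerate}
In particular, in type $A$, if $\Delta'\subset\Delta$ then the passages between
$(\Delta',\Delta)$ and $(\Delta,\Delta')$ are regular, and both modules are cyclic.
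\end{lemma}

\begin{proof}
When $j\in\Delta$ is moved across $\Delta$ in either direction, the largest value
crossed is $\ge0$. So (1) follows from Lemma \ref{l:string}. For (2) cut $\Delta$
after the entry $j_p$, using \eqref{e:drop}, and move $j_p$ across the first
piece. Then repeat with this piece and $j_1,\dots,j_{p-1}$. The last statement
follows by \eqref{e:drop} and Lemma \ref{l:dominant}.
\end{proof}

\begin{lemma}\label{l:half}
Let $\Phi$ be of type $B_a$, and consider the operator from $\Delta_a+t$ to
$\Delta_a-t$.
\begin{enumerate}
\item If $a$ is even it is the identity at $t=0$.
\item If $a$ is odd it is holomorphic at $t=\pm\half$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the coordinates lie in $\half+\Z$, so the short roots are not in
$\Psi$.

For (1) it is enough to show that the module $\Delta_a$ is cyclic. Suppose the
last two entries $-j,-j-1$ of the segment are negative, and cut them off. Their
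sum is even, so the passage to $j+1,j$ is an isomorphism. These two numbers are
entries of the remaining segment, and we move them across it by Lemma
\ref{l:nested}(1). Repeating this, we arrive at a decreasing list of entries of
a segment, followed by that segment, which ends in $\half$ or $-\half$. By Lemma
\ref{l:nested}(2) this module is a quotient of $I_D$ with $D$ dominant for $\Psi$.

For (2) we may assume $a>1$. Put $Y=\Delta_{a-1}$ and $u=-a/2$. Near $t=-\half$ the
operator $A_{w_SD'|D}$ is given by the sequence of passages
\begin{multline*}
(Y+z,\,u+z)\to(u+z,\,Y+z)\to(u+z,\,Y-z)\\
\to(Y-z,\,u+z)\to(Y-z,\,-u-z).
\end{multline*}
Let $B(z)$ be the passage from $(Y-z,u+z)$ to $(u+z,Y-z)$. It crosses positive
values, and its inverse has at most a simple pole by Lemma \ref{l:string}. The
first arrow is $B(0)$, the second is the identity at $z=0$ by (1), the third is
$B(z)\inv$, and the fourth is an isomorphism. Now apply Lemma \ref{l:obvious}.
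Near $t=\half$ use instead
\begin{multline*}
(-u+z,\,Y+z)\to(Y+z,\,-u+z)\to(Y+z,\,u-z)\\
\to(u-z,\,Y+z)\to(u-z,\,Y-z).
\end{multline*}
The first three arrows cross positive values, and the last is holomorphic by (1).
\end{proof}

The remaining lemmas of this section are needed only for $F_4$.

\begin{lemma}\label{l:short}
In type $B_{k+1}$ the passage from $(z,\langle k\rangle)$ to
$(-z,\langle k\rangle)$ is regular at $z=\pm1$.
\end{lemma}

\begin{proof}
At $z=1$ replace $\langle k\rangle$ by $[k,1]$. Moving $z$ across this segment is
regular by Lemma \ref{l:nested}, and the other roots crossed have positive values.

Near $z=-1$ we factor $A_{w_SD'|D}$ as
\begin{multline*}
(z,k,\dots,2,1)\to(-k,\dots,-2,z,1)\\
\to(-k,\dots,-2,-1,-z)\to(-z,-k,\dots,-1).
\end{multline*}
The first arrow crosses positive values. The second is
$A(s_2;z)A(s_1;z+1)A(s_2;1)$, where $s_2$ is the short simple reflection and $s_1$
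is its neighbor. It is holomorphic by Lemma \ref{l:obvious}. The composite of
these two arrows lands in the submodule $([-1,-k],-z)$ for generic $z$, and
therefore for all $z$. On that submodule the third arrow is holomorphic by Lemma
\ref{l:string}, since the largest value crossed is $-2$.
\end{proof}

\begin{lemma}\label{l:small}
The module $([1,-1],\langle1\rangle)$ in type $B_4$ is cyclic. So is the module
$[1,-1]$ in type $C_3$, where the roots are $\pm x_i\pm x_j$ and $\pm2x_i$.
\end{lemma}

\begin{proof}
Cut off the entry $-1$ and change it to $1$. This is an isomorphism, by Lemma
\ref{l:short} in the first case, and because the value crossed is even in the
second. By \eqref{e:drop} and Lemma \ref{l:nested}(1) the result is a quotient of
the dominant principal series $(1,1,1,0)$ or $(1,1,0)$.
\end{proof}

\section{Eisenstein Series}\label{s:eisenstein}

We refer to \cite{MW} for Eisenstein series on covering groups. View $G$ as a
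Chevalley group, with Borel subgroup $TN$, and let $\tG_\A$ be the metaplectic
double cover of $G(\A)$ over $\Q$. It splits over $G(\Q)$ and $N(\A)$. Let
$h_\alpha(t)\in\wt T_\A$ be Steinberg's elements \cite{St}, and let $Z$ be the group
generated by the $h_\alpha(t^{n_\alpha})$, for $\alpha$ simple and $t\in\A^\times$.
By the Steinberg relations $Z$ is central in $\wt T_\A$, is stable under $W$, and
maps injectively to $T(\A)$.

An element of $Z$ which lies over $T(\Q)$ belongs to $T(\Q)$. Also the id\`ele
which is $-1$ at $\infty$ and $1$ elsewhere is not in $\Q^\times\A^{\times2}$. It
follows that $M\cap T(\Q)Z$ is generated by the $m_\alpha$ with $\alpha$ short and
simple, and these act trivially in $\mu$. So the space of smooth genuine
functions on the compact quotient $T(\Q)Z\backslash\wt T_\A$ has a non-zero
$\mu|_M$-isotypic part $\mathcal T$.

The representation of $\tG_\A$ induced from $\mathcal T\otimes e^\nu$ has the form
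$I(\nu)\otimes\mathcal F$, where $\mathcal F$ is the contribution of the finite
places. For a standard Levi subgroup $L$ write $E^L(\varphi,\nu)$ for the
Eisenstein series formed by summing over $(TN\cap L)(\Q)\backslash L(\Q)$.
Since $I(\nu)$ is irreducible for generic $\nu$, the global intertwining
operators have the form $M(w,\nu)=A(w,\nu)\otimes M_f(w,\nu)$. Put
\[
c_L(\nu)=\prod_{\beta\in\Phi_L^+}\frac{\beta(\nu)-1}{\beta(\nu)},\qquad c=c_G,
\qquad R(w,\nu)=\frac{c(\nu)}{c(w\nu)}M_f(w,\nu).
\]
The $R(w,\nu)$ satisfy \eqref{e:cocycle}. If $s$ is the reflection in a simple root
$\beta$ then $R(s,\nu)=\frac{z-1}{z+1}M_f(s,\nu)$, where $z=\beta(\nu)$.

\begin{lemma}\label{l:rankone}
$R(s,\nu)$ is holomorphic at $z=0,1,2,\dots$, and is the identity at $z=0$.
\end{lemma}

\begin{proof}
By restriction to the root subgroup this is a statement about $SL(2)$ or its
double cover. The formula of Gindikin and Karpelevich \cite{Mc} gives the factor
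$\zeta^{\Sigma}(z)/\zeta^{\Sigma}(z+1)$ from the places outside a finite set
$\Sigma$, and the remaining local integrals converge for $z>0$. So for $z>0$ the
operator $M(s,\nu)$ has at most a simple pole, at $z=1$.

The Eisenstein series is holomorphic at $z=0$. Each of its non-constant Fourier
coefficients is $\zeta^\Sigma(z+1)\inv$ times a product of entire local integrals
and, for the double cover, a partial $L$-function at $\frac{z+1}2$. These
coefficients vanish at $z=0$. So the series is invariant under $N(\A)$ and
$SL(2,\Q)$, and is constant. Since its exponent is $\rho$, it is zero. Hence
$M(s,\nu)=-1$ at $z=0$.
\end{proof}

Fix a dominant $\nu_0$ at which all roots have integral values.

\begin{lemma}\label{l:phi}
There is a holomorphic function $\phi$ on a neighborhood of $W\nu_0$, with values
in a finite dimensional subspace of $\mathcal F$, which is non-zero at each point
of $W\nu_0$ and satisfies $R(w,\nu)\phi(\nu)=\phi(w\nu)$ for all $w$.
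\end{lemma}

\begin{proof}
By Lemma \ref{l:rankone} every $R(w,\nu)$ is holomorphic at $\nu_0$, and
$R(w,\nu_0)=1$ for $w$ in the stabilizer $W_0$ of $\nu_0$. Let $w_1$ be the
shortest element for which $w_1\nu_0$ is antidominant. Choose an irreducible
subrepresentation of $\mathcal T$. On the representation induced from it,
$M(w_1,\nu)$ is a product of local integrals. The unramified places contribute
\[
\prod_{\beta(\nu_0)>0}\zeta^\Sigma(\beta(\nu))/\zeta^\Sigma(\beta(\nu)+1),
\]
and the product of this with $c(\nu)/c(w_1\nu)$ is non-zero at $\nu_0$. The other
integrals converge at $\nu_0$. They are non-zero on $f_v$ at the real place, and on
suitable functions supported in the open cell at the finite places. So
$R(w_1,\nu_0)\phi_0\ne0$ for some $\phi_0\in\mathcal F$.

Near $\nu_0$ put $\phi(\nu)=|W_0|\inv\sum_{w\in W_0}R(w\inv,w\nu)\phi_0$. This has the
required equivariance under $W_0$, and we extend it by equivariance under $W$.
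Then $\phi(w_1\nu_0)\ne0$. From any point of $W\nu_0$ one reaches $w_1\nu_0$ by
simple reflections at positive values of $z$, where $R$ is holomorphic. So $\phi$
vanishes at no point of $W\nu_0$.
\end{proof}

For $0\ne v\in V_\mu$ define
\begin{equation}\label{e:EL}
\mathcal E_L(\nu)=c_L(\nu)E^L(f_v\otimes\phi(\nu),\nu).
\end{equation}
By the functional equation this is invariant under $W_L$.

\begin{theorem}\label{t:residual}
The function $\mathcal E_L(\nu)$ is holomorphic near $W\nu_0$, and non-zero at each
point of $W\nu_0$. If the component of $\nu$ in $[\fl^\vee,\fl^\vee]$ is
distinguished for $L$, then $\mathcal E_L(\nu)$ is square integrable on $L$ modulo
the center.
\end{theorem}

\begin{proof}
Let $H$ be the Iwasawa projection, and put
$F(\nu)=(f_v\otimes\phi(\nu))e^{\langle\nu+\rho,H\rangle}$. The constant term of
$\mathcal E_L(\nu)$ along $N$ is $\sum_{w\in W_L}(c_LF)(w\nu)$. Let $\nu_1$ be a
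point of the orbit $W_L\nu$ under consideration, with stabilizer $W_1\subset W_L$.
The terms with exponent $\nu_1$ contribute the value at $\xi=0$ of
\begin{equation}\label{e:partial}
\sum_{w\in W_1}(c_LF)(\nu_1+w\xi).
\end{equation}
Let $p$ and $q$ be the products of the roots in $\Phi_L^+$ with value $1$ and $0$ at
$\nu_1$, respectively. Then $c_L(\nu_1+\xi)$ is $p(\xi)/q(\xi)$ times a unit.
Since $q$ divides every function which is skew under $W_1$, the sum
\eqref{e:partial} is holomorphic. The singularities of an Eisenstein series are
those of its constant term \cite[IV.1.9]{MW}, so $\mathcal E_L$ is holomorphic.

If $\nu_1$ is antidominant for $L$ then $p=1$. In that case \eqref{e:partial} at
$\xi=0$ is $e^{\langle\nu_1+\rho,H\rangle}$ times a polynomial in $H$. Its term of
top degree is a non-zero multiple of $f_v\otimes\phi(\nu_1)$ times the product of
the $\alpha(H)$ for the roots occurring in $q$. This proves the non-vanishing.

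For the last assertion we may assume $L=G$. Let $\fg^\vee_1$ be the $1$-eigenspace
of $\mathrm{ad}(\nu_1)$, let $(e,2\nu_1,f)$ be a distinguished triple, and let $\fn^-$
be the sum of the negative root spaces of $\fg^\vee$. Suppose \eqref{e:partial} is
non-zero at $\xi=0$. Then $p$ is not in the ideal generated by the
$W_1$-invariants of positive degree, since such an invariant can be taken outside
the sum.

Now consider the flag variety of the centralizer of $\nu_1$, and on it the
homogeneous bundle with fiber $\fg^\vee_1/(\fg^\vee_1\cap\fn^-)$. Its top Chern class
is the image of $\pm p$, which is non-zero by Borel's description of the
cohomology ring. So the section defined by $e$ has a zero. After conjugating the
triple we may therefore assume $e\in\fn^-$.

Let $\omega$ be a fundamental weight of $\fg^\vee$. A lowest weight vector of weight
$-\omega$ is killed by $e$, so $\omega(\nu_1)\le0$. If equality held, this vector
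would be fixed by the triple. The triple would then lie in a proper parabolic
subalgebra, and so in a proper Levi subalgebra. Thus $\omega(\nu_1)<0$ for all
$\omega$. This is Langlands' criterion for square integrability
\cite[I.4.11]{MW}.
\end{proof}

Suppose $\lambda$ is distinguished for $L$. At the real place,
$\mathcal E_L(\lambda+\nu)$ generates a representation of $L$ which is unitary
modulo the center and is generated by vectors of type $\mu$. By its constant term,
all of its composition factors occur in the principal series with parameter
$\lambda+\nu$. So it is a multiple of $J_L(\lambda+\nu)$. Applying this with $L=G$,
to each simple factor of a Levi subgroup which has long roots, we conclude:

\begin{corollary}\label{c:unipotent}
If $\lambda$ is distinguished for $L$ then $J_L(\lambda)$ is unitary.
\end{corollary}

(A factor with only short roots is of type $A$, and there the representation is
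trivial.)

Let $P$ be the standard parabolic subgroup with Levi factor $L$, and suppose
$\lambda+\nu_1\in W\nu_0$ with $\nu_1\in\fs$. For $\nu\in\fs(\C)$ near $\nu_1$ we may now
write
\[
\mathcal E_L(\lambda+\nu)=f_v\otimes\phi_P(\nu)\in X_P(\nu)\otimes\mathcal F_P.
\]
Here $X_P\otimes\mathcal F_P$ is induced from the discrete spectrum of $L$, the
function $\phi_P$ is holomorphic, and $\phi_P(\nu_1)\ne0$. Let $E_P$ denote the
Eisenstein series from $P$ to $G$.

\begin{lemma}\label{l:stages}
The meromorphic family of $(\fg,K)$-maps on $X_P(\nu)$ given by
\begin{equation}\label{e:stages}
f\mapsto(c/c_L)(\lambda+\nu)\,E_P(f\otimes\phi_P(\nu),\nu)
\end{equation}
takes $f_v$ to $\mathcal E_G(\lambda+\nu)$.
\end{lemma}

\begin{proof}
Consider the meromorphic function
$c_L(\lambda')E^G(f_v\otimes\phi(\lambda'+\nu),\lambda'+\nu')$, for
$\lambda'\in[\fl^\vee,\fl^\vee]$ near $\lambda$ and any $\nu'\in\fs(\C)$. For $\nu'$
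sufficiently dominant it is the convergent series
$E_P(\mathcal E_L(\lambda'+\nu),\nu')$. So we may restrict it to $\lambda'=\lambda$,
and then continue the resulting identity to $\nu'=\nu$.
\end{proof}

\section{An Intertwining Operator at the Origin}\label{s:r}

In this section and the next $\Phi=\{\pm x_i\pm x_j,\pm x_i\}$ is of type $B_n$. The
$x_i$ are twice the usual coordinates of $\nu$. The distinguished parameters for
$B_m$ correspond to sets $\psi$ of distinct odd positive integers with sum $2m+1$.
We write $\lambda_\psi$ for the dominant one attached to $\psi$. The entries of
$\lambda_\psi$ and $-\lambda_\psi$, together with one $0$, are the entries of the
$\Delta_a$ for $a\in\psi$.

\begin{proposition}\label{p:r}
Suppose $a\in\psi$ and $n=a+m$. Let $L$ be of type $GL(a)\times B_m$, let $X_P(x)$
be the family with parameter $(\Delta_a+x,\lambda_\psi)$, and let $r$ be the element
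which preserves $\Phi_L^+$ and takes $x$ to $-x$. Then $A_P(r,0)=1$.
\end{proposition}

\begin{proof}
The idea is to show that \eqref{e:stages} is holomorphic at $x=0$, although its
scalar factor has a pole. We do this by extending it to a plane.

If $n=1$ the statement is $A(s;0)=1$, so assume $n>1$. Write $a=2k+1$. If $\psi$ has
another element $2k'+1$, let $\Delta=[k,-k']$ and remove both elements from $\psi$ to
get $\psi'$. If $\psi=\{a\}$ let $\Delta=[k,k]$ and $\psi'=\{a-2\}$. In both cases
$(\Delta,\lambda_{\psi'})$ is conjugate to $\lambda_\psi$, and $a\notin\psi'$. Also each
of $\pm\Delta$ contains, or is contained in, $\Delta_a$. Let $b$ be the length of
$\Delta$. Let $Q\subset P$ have Levi factor $L_1$ of type
$GL(a)\times GL(b)\times B_{m-b}$, and consider the plane
\[
\nu(x,y)=(\Delta_a+x,\ \Delta+y,\ \lambda_{\psi'})
\]
near $x=y=0$. Apply Section \ref{s:eisenstein} to the dominant conjugate of
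$\nu(0,0)$.

Choose a chamber $C$ for which the roots of the nilradical of $P$ are positive,
and $\nu(0,0)$ is dominant on $\Phi_L$. The maps from $I_C(\nu(x,y))$ to $X_Q(x,y)$,
and from $I_C(\nu(x,0))$ onto $X_P(x)$, are holomorphic. Let $\mathcal E(x,y)$ be the
composite of the first map with \eqref{e:stages} for $Q$. We claim it is
holomorphic.

Its value on $f_v$ is $\mathcal E_G(\nu(x,y))$, which is holomorphic. So it is
holomorphic at every point where $I_C$ or $X_Q$ is cyclic. Away from the lines
$x=0$, $y=0$ and $x=\pm y$ the module $X_Q$ is irreducible. If $x=\pm y\ne0$ then
$\Psi$ is of type $A_{a+b-1}\times B_{m-b}$, and $X_Q$ is cyclic by Lemma
\ref{l:nested}. If $y=0$ and $x\ne0$ then $\Psi=\Phi_L$, and $I_C$ is cyclic.

There remains the line $x=0$. It meets the unitary axis for $Q$, where $E_Q$ is
holomorphic \cite[VI.2.1]{MW}. So it is not a polar divisor of $E_Q$. The roots
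in $c/c_{L_1}$ which are constant on this line are the weights of
\[
\mathfrak u=(\C^a\otimes\C^{2(m-b)+1})\oplus\textstyle\bigwedge^2\C^a.
\]
This is a representation of the $\mathfrak{sl}_2$ attached to
$(\Delta_a,\lambda_{\psi'})$. The order of the pole of $c/c_{L_1}$ is the number of
weights with value $0$ minus the number with value $1$, which is
$\dim\mathfrak u^{\mathfrak{sl}_2}$. This is $0$, because $a$ is odd and
$a\notin\psi'$. Thus $\mathcal E(x,y)$ has no polar divisor, and the claim follows.

For $x\ne0$ the map $\mathcal E(x,0)$ is determined by its value on the $f_v$. So it
is the composite of $I_C\to X_P(x)$ with \eqref{e:stages} for $P$, and the latter is
holomorphic at $x=0$. The same count as above, now with $a\in\psi$, shows that
$c/c_L$ has a simple pole at $x=0$. Therefore
\begin{equation}\label{e:vanish}
E_P(\varphi,0)=0\qquad\text{for }\varphi=f\otimes\phi_P(0),\ f\in X_P(0).
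\end{equation}

The constant term of $E_P(\varphi,x)$ along $N$ is a sum over those $w\in W$ for which
$w\Phi_L^+$ is positive. At $x=0$ the exponents of the term for $w$ are the $w\nu_1$,
where $\nu_1$ is an exponent of $\varphi$. Each $\nu_1$ is a strictly negative
combination of the simple roots $\alpha$ of $L$. So $w\nu_1$ lies in the span of
these roots only if $w$ preserves $\Phi_L^+$, that is for $w=1$ or $r$. These two
terms form the constant term of $\varphi+M(r,0)\varphi$, which is a form with
cuspidal support on the Borel subgroup. By \eqref{e:vanish} we get
$M(r,0)\varphi=-\varphi$.

Finally $X_P(x)$ is irreducible for generic $x$, so $M(r,0)=A_P(r,0)\otimes M'$ for
some operator $M'$ on $\mathcal F_P$. Taking $f=f_v$ gives
$M'\phi_P(0)=-\phi_P(0)$. Since $\phi_P(0)\ne0$, it follows that $A_P(r,0)f=f$ for all
$f$.
\end{proof}

\section{Odd Spin Groups}\label{s:B}

We first recall the description of $\U(B_n)$ from \cite[Section 3]{Ba}. Consider a
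parameter
\begin{equation}\label{e:param}
(\Delta_{a_1}+\nu_1,\dots,\Delta_{a_q}+\nu_q,\lambda_\psi).
\end{equation}
For each $a$ let $t_1\le\dots\le t_k$ be the numbers $|\nu_i|$ with $a_i=a$. Up to
conjugacy, $\U(B_n)$ consists of the parameters \eqref{e:param} which satisfy the
following conditions for every $a$.
\begin{enumerate}
\item[(U1)] If $a$ is even then $t_k<\half$.
\item[(U2)] If $a$ is odd then $t_k<1$, and $t_i+t_j\ne1$ for $i\ne j$. Let $p$ be
the number of $t_i\le\half$. If $p<k$, then $(1-t_{p+1},\half]$ contains an even
number of the $t_i$, and $(1-t_{j+1},1-t_j)$ contains an odd number for $p<j<k$.
\item[(U3)] If $a$ and $k$ are odd and $a\notin\psi$, then $t_1=0$.
\end{enumerate}

The following case of Huang's classification \cite{Hu} is easy to prove at this
point.

\begin{lemma}\label{l:stein}
In type $A_{2a-1}$ the representation $J(\Delta_a+t,\Delta_a-t)$ is unitary for
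$|t|<\half$.
\end{lemma}

\begin{proof}
The interval contains no critical point, and the induced module is cyclic at $t=0$
by Lemma \ref{l:nested}. Apply Proposition \ref{p:deform} with $H=0$.
\end{proof}

\begin{theorem}\label{t:B}
Let $G$ be of type $B_n$ and $\nu\in\fa^*$. Then $J(\nu)$ is unitary if and only if
$\nu\in\U(B_n)$.
\end{theorem}

\begin{proof}
Suppose \eqref{e:param} satisfies (U1--3). We use induction on $n$; a factor $B_1$
is the spherical case of $SL(2,\R)$. If $q=0$ apply Corollary \ref{c:unipotent}.

Suppose the hypothesis of (U3) holds for some $a$. Removing the segment with
$t_1=0$ leaves a parameter which satisfies (U1--3). So $J(\nu)$ is a summand of a
representation unitarily induced from $GL(a)\times B_{n-a}$, and is unitary.

Otherwise let $L$ be of type $GL(a_1)\times\dots\times GL(a_q)\times B_m$, so that the
$\nu_i$ are coordinates on $\fs$. Conditions (U1) and (U2) define an open subset of
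$\fs$. Let $\Omega$ be the component containing our parameter. We check the
hypotheses of Proposition \ref{p:deform}.

There are two kinds of critical hyperplanes which meet $\Omega$. The first kind is
$\nu_i=\pm\half$ with $a_i$ odd. At a general point of it the simple factor of
$\Psi$ which is not contained in $\Phi_L$ is $D_{a_i}$, and the operators are
holomorphic by Lemma \ref{l:half}(2). The second kind is $\nu_i\pm\nu_j=d$, with
$0\ne d\in\half(a_i-a_j)+\Z$. By (U1) and (U2) either $|d|=\half$, or $|d|=1$ and
$a_i,a_j$ are odd and distinct. In both cases $|d|\le\half|a_i-a_j|$. So one of the
segments $\Delta_{a_i}+\nu_i$ and $\Delta_{a_j}\mp\nu_j$ contains the other, and the
operators are holomorphic by Lemma \ref{l:nested}.

To find $H$, choose any $a$ which occurs among the $a_i$.

Suppose $a$ is even, or $a$ is odd and $k=1$. In the second case $a\in\psi$. We can
move $t_1$ to $0$ within $\Omega$, and we let $H$ be the corresponding hyperplane
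$\nu_i=0$. Then $L'$ is of type $GL(a)\times B_{n-a}$, and condition (1) holds at a
general point of $\Omega\cap H$ by induction. Condition (2) is Lemma
\ref{l:half}(1) if $a$ is even, and Proposition \ref{p:r} if $a$ is odd.

Suppose $a$ is odd and $k\ge2$. Then $p\ge1$ by (U2). If $p=k$, or if
$(1-t_{p+1},\half]$ contains some $t_i$, we can lower $t_p$ to $t_{p-1}$ within
$\Omega$. Otherwise we can lower $t_{p+1}$ to $t_p$. So $\Omega$ meets a hyperplane $H$
of the form $\nu_i=\pm\nu_j$, with $a_i=a_j=a$, at points where $|\nu_i|<\half$. Here
$L'$ is of type $GL(2a)\times B_{n-2a}$. Removing two equal numbers $t_i<\half$
preserves (U2), so condition (1) holds at a general such point by induction and
Lemma \ref{l:stein}. Condition (2) holds since $(\Delta_a,\Delta_a)$ is cyclic. This
proves that $J(\nu)$ is unitary.

The converse is in \cite{ABPTV}; we recall the argument. Assume $\nu$ is dominant.
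Since $w_0=-1$, the invariant form on $J(\nu)$ is given by $A(w_0,\nu)$. Suppose the
eigenvalues of $Z_\alpha$ on a representation $\tau$ of $K$ are at most $\frac32$ in
absolute value for $\alpha$ long, and at most $2$ for $\alpha$ short. By
\eqref{e:ak} we have $A(s;z)=(1+zs)/(1+z)$ on the $W$-module $\Hom_M(\tau,\mu)$. These
are the operators which decide unitarity for the $p$-adic group \cite{BM}. By
\cite{Ba} it is enough to test them on the $W$-types $(n-l,l)\times(0)$ and
$(n-l)\times(l)$.

Take $\tau=\bigwedge^lV\otimes\mu'$, where $V$ is the vector representation of either
factor of $K$. Here $\mu'$ is the spin representation of $Spin(n)$ which is taken to
$\mu$ by a product $\gamma_I$ of $l$ Clifford generators. The condition on
eigenvalues holds. For $I\subset\{1,\dots,n\}$ with $|I|=l$, the maps
$e_{I'}\otimes v\mapsto\delta_{II'}\gamma_Iv$ lie in $\Hom_M(\tau,\mu)$ and are permuted
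by $S_n$. If $V=\C^n$ the sign changes act on them trivially, and their span contains
$(n-l,l)\times(0)$ for $l\le n/2$. If $V=\C^{n+1}$ the $i$th sign change acts by $-1$
exactly when $i\in I$, and their span is $(n-l)\times(l)$.
\end{proof}

\section{The Group $F_4$}\label{s:F}

We take the long roots of $\Phi$ to be $\pm2x_i$ and $\pm x_1\pm x_2\pm x_3\pm x_4$,
and the short roots to be $\pm x_i\pm x_j$. The set $\U(F_4)$ is determined in
\cite{Ci}. Up to conjugacy it is the union of the following pieces, which are
labelled by the nilpotent orbits of $\fg^\vee$.
\begin{enumerate}
\item[(a)] The four distinguished parameters.
\item[(b)] The pieces $A_2$ and $\wt A_1$. These consist of parameters which are
already unitary for a Levi subgroup, of type $A_2+\wt A_1$ and $B_3$ respectively.
\item[(c)] The pieces listed in Table \ref{table}.
\item[(d)] The pieces $\wt A_2+A_1$ and $A_2+\wt A_1$. These are $\lambda+t\varpi$ with
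$|t|<\half$. Here $L$ is the Levi subgroup of the given type, $\lambda$ is principal
for $L$, and $\varpi\in\fs$ has value $1$ on the remaining simple root.
\item[(e)] The piece $B_3$, which is $(\frac52,y+\half,y-\half,\half)$ with $|y|<1$.
\end{enumerate}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Orbit & Parameter & Regions $\Omega$\\
\hline
$C_3$ & $(x,\frac52,\frac32,\half)$ & $|x|<\half$\\
$C_3(a_1)$ & $(x,\frac32,\half,\half)$ & $|x|<\half$\\
$B_2$ & $(x,y,\frac32,\half)$ & $|x|,|y|<\half$\\
$\wt A_2$ & $(x,y+1,y,y-1)$ & $|x|<\half,\ |x|+3|y|<1$\\
 & & $|x|<3y-1,\ y<\half$\\
$A_1+\wt A_1$ & $(x,y+\half,y-\half,\half)$ & $|x|<\half,\ |x|+2|y|<\frac32$\\
 & & $|x|<2y-\frac32,\ y<1$\\
$A_1$ & $(x,y,z,\half)$ & $|x|,|y|,|z|<\half$\\
$0$ & $(x,y,z,u)$ & all roots $<1$\\
 & & $\pm x+y+z+u>1$, all other roots $<1$\\
\hline
\end{tabular}
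\caption{Pieces of $\U(F_4)$ which meet the hyperplane $x=0$}\label{table}
\end{table}

\begin{theorem}\label{t:F}
Let $G$ be of type $F_4$. If $\nu\in\U(F_4)$ then $J(\nu)$ is unitary.
\end{theorem}

\begin{proof}
Case (a) is Corollary \ref{c:unipotent}. Case (b) follows by unitary induction. For
$A_2$ we use Corollary \ref{c:unipotent} and the complementary series of $SL(2,\R)$,
and for $\wt A_1$ we use Theorem \ref{t:B}. In the other cases we apply Proposition
\ref{p:deform}.

\medskip
\noindent\emph{Case (c).} Let $H$ be the hyperplane $x=0$, and $r$ the reflection in
$2x_1$. Then $L'$ is of type $C_3$, with simple factor $Mp(6,\R)$. On $\Omega\cap H$ the
last three coordinates form a parameter in $\U(C_3)$ by \cite{Ba}. So condition (1)
holds at a general point, by the theorem of \cite{ABPTV} for $Mp(6,\R)$. At such a
point $\Psi=\Phi_L\cup\{\pm2x_1\}$, so $X_P$ is cyclic and condition (2) holds.

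Evaluating the roots on the parameters in the table, we find that critical
hyperplanes meet $\Omega$ in only two cases. For $A_1$ they are
$\pm x\pm y\pm z=\half$. For $A_1+\wt A_1$ they are
\[
\pm x\pm y=\half,\qquad\pm x\pm2y=\half,\qquad y=\pm\half.
\]
Except for $y=\pm\half$, two roots are crossed. They lie in a system $A_2$ and have
values $0,1$ or $-1,0$, so Lemma \ref{l:string} applies. At $y=\pm\half$ the integral
roots crossed are, up to sign, $2x_2$, $x_2+x_3$ and $2x_3$. With $x_2-x_3$ these form
a system $B_2$, and Lemma \ref{l:short} applies with $k=1$.

\medskip
\noindent\emph{Case (d).} Here $H=0$ and $L'=L$. The positive roots outside $\Phi_L$
have the following values, arranged by their value on $\varpi$:
\[
\begin{array}{lllll}
\wt A_2+A_1:& t+\half+\Z,&2t+\Z,&3t\pm\half;&\\[2pt]
A_2+\wt A_1:& t+\half+\Z,&2t+\Z,&3t\pm\half,&4t+\{0,\pm1\}.
\end{array}
\]
The critical points are $t=\pm\frac16$, where $\Psi=A_2\times\wt A_2$, and in the second
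case also $t=\pm\frac14$, where $\Psi=A_3\times\wt A_1$. At each of them the integral
roots crossed form one string as in Lemma \ref{l:string}, which contains the value
$0$. So the operators are holomorphic. At $t=0$ the system $\Psi$ is $C_3\times A_1$ or
$B_4$, and $X_P(0)$ is cyclic by Lemma \ref{l:small}.

\medskip
\noindent\emph{Case (e).} Again $H=0$, and $r$ is the reflection in $x_2+x_3$. The
critical points are $y=\pm\half$. There $\Psi=B_4$ and the module is
$(\pm1,\langle3\rangle)$, so Lemma \ref{l:short} applies.

It remains to check condition (2). Consider the family $(x,y+\half,y-\half,\half)$, and
the parabolic subgroups $P_1$ and $P_2$ given by the chambers $y\gg x>0$ and
$x\gg y>0$. Our module is a quotient of $X_{P_1}(\frac52,y)$. So it is enough to show
that $A_{P_1}(r,\cdot)$ is holomorphic at $(\frac52,0)$ and is the identity there.

The chambers $P_1$ and $P_2$ are separated by the lines $x=y$ and $x=2y$. At each line
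two roots of a system $A_2$ are crossed, and their values at $(\frac52,0)$ are $2,3$ or
$-3,-2$. By Lemma \ref{l:string} the operator $A_{P_2|P_1}$ is an isomorphism near this
point. We may therefore replace $P_1$ by $P_2$.

Now $A_{P_2}(r,\cdot)$ is induced from the operator which defines the form
\eqref{e:form} on the family $(y+\half,y-\half,\half)$ of $Mp(6,\R)$. For small $y\ne0$
this family is irreducible, and it is unitary by \cite{ABPTV}. So at $y=0$ the operator
is a positive semidefinite involution, and is the identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPTV} J.~Adams, D.~Barbasch, A.~Paul, P.~Trapa and D.~Vogan, Unitary Shimura
correspondences for split real groups, \emph{J. Amer. Math. Soc.} 20 (2007), 701--751.

\bibitem{AH} J.~Adams and R.~Herb, Lifting of characters for nonlinear simply laced
groups, \emph{Represent. Theory} 14 (2010), 70--147.

\bibitem{AHu} J.~Adams and J.-S.~Huang, Kazhdan--Patterson lifting for $GL(n,\R)$,
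\emph{Duke Math. J.} 89 (1997), 423--444.

\bibitem{Ba} D.~Barbasch, The unitary spherical spectrum for split classical groups,
\emph{J. Inst. Math. Jussieu} 9 (2010), 265--356.

\bibitem{BM} D.~Barbasch and A.~Moy, A unitarity criterion for $p$-adic groups,
\emph{Invent. Math.} 98 (1989), 19--37; Reduction to real infinitesimal character in
affine Hecke algebras, \emph{J. Amer. Math. Soc.} 6 (1993), 611--635.

\bibitem{BFG} D.~Bump, S.~Friedberg and D.~Ginzburg, Small representations for odd
orthogonal groups, \emph{Int. Math. Res. Not.} (2003), 1363--1393.

\bibitem{Ci} D.~Ciubotaru, The unitary $\mathcal I$-spherical dual for split $p$-adic
groups of type $F_4$, \emph{Represent. Theory} 9 (2005), 94--137.

\bibitem{Hu} J.-S.~Huang, The unitary dual of the universal covering group of
$GL(n,\R)$, \emph{Duke Math. J.} 61 (1990), 705--745.

\bibitem{KO} D.~Kazhdan and A.~Okounkov, On the unramified Eisenstein spectrum,
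arXiv:2203.03486.

\bibitem{LS} H.~Y.~Loke and G.~Savin, Modular forms on non-linear double covers of
algebraic groups, \emph{Trans. Amer. Math. Soc.} 362 (2010), 4901--4920.

\bibitem{Mc} P.~McNamara, Principal series representations of metaplectic groups over
local fields, in \emph{Multiple Dirichlet Series, $L$-functions and Automorphic Forms},
Progr. Math. 300, Birkh\"auser, 2012, 299--327.

\bibitem{Mi} S.~D.~Miller, Residual automorphic forms and spherical unitary
representations of exceptional groups, \emph{Ann. of Math.} 177 (2013), 1169--1179.

\bibitem{Mo} C.~M\oe glin, Orbites unipotentes et spectre discret non ramifi\'e,
\emph{Compositio Math.} 77 (1991), 1--54.

\bibitem{MW} C.~M\oe glin and J.-L.~Waldspurger, \emph{Spectral Decomposition and
Eisenstein Series}, Cambridge Tracts in Math. 113, Cambridge University Press, 1995.

\bibitem{St} R.~Steinberg, \emph{Lectures on Chevalley Groups}, Yale University, 1968.

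\bibitem{TWZ} W.-Y.~Tsai, K.~D.~Wong and H.~Zhang, Unitary Shimura correspondence for
complex classical groups, arXiv:2608.26795.

\end{thebibliography}

\end{document}
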